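# Mixed Effects Models for Zero-inflated Compositions with Unspecified Random Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Joint regression models for microbiome counts specify a distribution for the zeros, overdispersion and dependence that covariates leave unexplained. We determine the cost of leaving this distribution unspecified. In our model, covariates act log-linearly on a random composition with an arbitrary law on countably many species. Consider $J$ samples, $n\ge2$ reads per sample, and a covariate with $q$ equally spaced values. If the random effects are no more dispersed than a Dirichlet process with mean $p$ and concentration $\alpha$, the minimax risk for the log-fold changes has order

$$\sum_i\min\Big\{p_i,\ \frac1J\Big(\frac1n+\frac1\alpha\Big)\Big\}+e^{-\Theta(nq)}.$$

The first term is unavoidable even when the random effects are known to follow that Dirichlet process. A model for them therefore cannot improve the rate once $nq$ exceeds a multiple of $\log J$. For a continuous covariate, two reads per sample and a quadratic program suffice. For general designs, including longitudinal studies with confounded individual effects, we give a convex estimator that needs logarithmic depth. Neither estimator uses pseudo-counts or a reference species. By contrast, when covariates act through a threshold link, unspecified random effects rule out the parametric rate at every fixed depth.

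## 1 Introduction

A microbiome study produces a table of read counts, with one row per species and one column per sample. The usual goal is to learn how the composition of a sample responds to age, diet or disease. Three features of the data make this difficult. Many species are absent from a given sample, those present vary jointly for unrecorded reasons, and each composition is seen only through finitely many reads.

Methods based on logarithms of counts fit the species separately and then correct for normalization (Lin and Peddada, 2020; Zhou et al., 2022). They must first replace or remove the zeros. Joint models instead give the composition a Dirichlet or logistic-normal distribution (Chen and Li, 2013; Xia et al., 2013; Grantham et al., 2020). Recent versions add parametric mechanisms for zeros (Koslovsky, 2023; Menezes et al., 2026; Tang et al., 2026). Inference then rests on a high-dimensional distribution that is hard to check.

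Quasi-likelihood methods dispense with that distribution by modeling mean abundances (Firth and Sammut, 2023; Clausen et al., 2024). However, averaging over random effects does not commute with normalization, so the coefficients of the mean composition differ from those acting on a sample. For binary responses this is the attenuation described by Neuhaus et al. (1991). Nonparametric maximum likelihood can be consistent for the sample-level coefficients (Butler and Louis, 1997), and the importance of the assumed random effects distribution has long been debated (McCulloch and Neuhaus, 2011). We know of no earlier result that determines the cost of not knowing it as a function of depth and design, even for two species.

Ren et al. (2020) approached the problem with a Bayesian nonparametric model. Building on Ren et al. (2017), they combined Gaussian latent factors with a link truncated at zero, which gives exact zeros and Dirichlet process marginals. They studied identifiability under Gaussian assumptions and examined misspecification by simulation. Their work raises a basic question: how much must be known about the latent variability in order to estimate the covariates' effects?

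We show that, when covariates act multiplicatively, no model for it is needed. Theorem 1 gives a finite-sample bound for a convex estimator under any design. Theorem 2 shows that two reads per sample suffice for a continuous covariate. Theorem 3, our main result, gives the minimax risk and shows that the cost of ignorance is governed by the product of the depth and the number of covariate values. Theorem 4 shows that no such theory exists for threshold links. The constants in Theorems 1–3 do not depend on the number of species, which may be infinite.

Section 2 introduces the model and its identifiability, and Section 3 constructs the estimators. Section 4 compares them with inference under a known Dirichlet process. Section 5 treats threshold links, and Section 6 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Model

We first fix notation for compositions, then add covariates and examine what the reads identify.

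### 2.1 Random compositions

A composition is a probability vector $P=(P_i;\,i\ge1)$, with any number of zero entries. For a bounded sequence $f$, write $\langle P,f\rangle$ and $\operatorname{Var}_P(f)$ for its mean and variance under $P$. A bounded sequence $\theta$ acts on compositions by

$$(\mathcal T_\theta P)_i=\frac{P_ie^{\theta_i}}{\langle P,e^\theta\rangle}.$$

Sample $j\le J$ has composition $P^j$ and depth $n_j\ge n\ge2$. Given the compositions, all reads are independent, and those of sample $j$ have law $P^j$. Let $n_{i,j}$ be the counts and $\hat P^j_i=n_{i,j}/n_j$. If the reads of sample $j$ are the species $y_1,\dots,y_{n_j}$, put

$$\hat V_j(f)=\frac1{n_j(n_j-1)}\sum_{a<a'}(f_{y_a}-f_{y_{a'}})^2 .$$

This is the usual unbiased estimate of $\operatorname{Var}_{P^j}(f)$.

### 2.2 Fixed effects

The depths and the covariates $w_j\in\mathbb R^L$ are fixed, with $\sum_jw_j=0$ and $|w_j|\le1$. The coefficients $v=(v_i)$ belong to

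$$\mathcal V=\{x=(x_i):x_i\in\mathbb R^L,\ |x_i|\le B\},$$

where $B\ge1$ is known. We write $vw$ for the sequence $(\langle v_i,w\rangle;\,i\ge1)$. The model is

$$P^j=\mathcal T_{vw_j}R^j. \tag{1}$$

The random effect $R^j$ is the *baseline composition* of sample $j$. Baselines from different individuals are independent. Each individual contributes at most $T$ samples, whose baselines may depend on one another in any way. We assume the balance condition

$$\sum_jw_j\,\mathbb ER^j_i=0\qquad\text{for every }i. \tag{2}$$

#### 2.2.1 Models for data analysis

Condition (2) covers three situations.

1. *Cross-sectional studies.* It holds if the baselines share a law $G$. This law can be logistic-normal, a Dirichlet process, a zero-inflated factor model, or any other law. Only the mean enters (2), so dispersion and the probabilities of zeros may also vary with the covariates.

2. *Longitudinal studies.* Center the covariates within each individual. Then (2) holds if $\mathbb ER^j$ is constant within individuals. These means may be arbitrarily related to the individuals' covariates.

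3. *Misspecified models.* For arbitrary random compositions $P^j$, the function
$$\bar\Phi(x)=\frac1J\sum_j\mathbb E\log\langle P^j,e^{-xw_j}\rangle$$
is convex and finite, whatever the zeros. If it has a stationary point $v\in\mathcal V$, then (1) and (2) hold with $R^j=\mathcal T_{-vw_j}P^j$. Thus $v$ remains meaningful as a projection, like a least squares coefficient.

### 2.3 Identifiability

Let $L=1$, let the baselines have law $G$, and put $P(t)=\mathcal T_{tv}R$ and $\mu(t)=\mathbb EP(t)$. Two simple cases show what is at stake.

1. *One read.* Take two species and $R_1\sim\mathrm{Beta}(1/2,1/2)$. The identity $\mathbb E\{1+(\lambda-1)R_1\}^{-1}=\lambda^{-1/2}$ gives
$$\operatorname{logit}\mu_1(t)=t(v_1-v_2)/2 .$$
A constant baseline with coefficients $v/2$ gives the same mean. One read therefore does not identify $v$. Moreover, a regression for the mean composition recovers only half the effect, at any depth.

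2. *Two reads.* Differentiation gives
$$\mu_i'(t)=\sum_k\mathbb E[P_i(t)P_k(t)]\,(v_i-v_k). \tag{3}$$
The expectations are the probabilities of pairs of reads, so (3) is a linear system for $v$ with observable coefficients. It is a form of the equation of Price (1970). For two species it is the attenuation formula of Neuhaus et al. (1991).

Join species $i$ and $k$ by an edge if $G(R_iR_k>0)>0$.

**Proposition 1.** *The law of two reads, for covariate values in an open interval, determines $v_i-v_k$ whenever $i$ and $k$ are connected in this graph. Adding a constant to $v$ on a connected component leaves the law of the data unchanged at every depth.*

We now return to the general model. Define

$$p_i=\frac1J\sum_j\mathbb ER^j_i,\qquad s_i^2=\frac1J\sum_j\mathbb E(R_i^j-p_i)^2,$$

and discard species with $p_i=0$. We use two losses, both unaffected by adding the same vector to every $x_i$:

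$$\|x\|_p^2=\sum_ip_i\Big|x_i-\sum_kp_kx_k\Big|^2,\qquad \mathcal F(x)=\frac1J\sum_j\mathbb E\operatorname{Var}_{R^j}(xw_j).$$

The second measures, in the Fisher metric, the error in the effect of the covariates on individual compositions. A quantitative form of identifiability is

$$\mathcal F(x)\ge\gamma\|x\|_p^2\qquad\text{for all bounded }x, \tag{4}$$

with $0<\gamma\le1$. For identically distributed baselines on finitely many species, (4) holds for some $\gamma$ whenever the graph is connected and the design has full rank.

## 3 Estimation of covariates' effects

Our bounds involve

$$r^2=\sum_i\min(p_i,\lambda_i),\qquad \lambda_i=\frac1J\Big(\frac1n+\frac{s_i^2}{p_i}\Big). \tag{5}$$

Only the mean and variance of each species enter (5). Since $s_i^2\le p_i$, we have $r^2\le2I/J$ when there are $I$ species. For any fixed $p$, with finite or infinite support, $r\to0$ as $J\to\infty$.

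Throughout, $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $B$, $L$ and $T$.

### 3.1 General designs

We would like to minimize $\bar\Phi$, whose empirical form is, up to constants, a negative scaled Dirichlet log-likelihood (Monti et al., 2011). Substituting $\hat P^j$ for $P^j$ creates a bias of order $1/n$. We use instead

$$\Lambda_j(\theta)=\int_0^1\Big\{1-\prod_i(1-te^{\theta_i})^{n_{i,j}}\Big\}\frac{dt}t . \tag{6}$$

For $\theta\le0$ and $M=\langle P^j,e^\theta\rangle$,

$$\mathbb E[\Lambda_j(\theta)\mid P^j]=\log M+\sum_{k\le n_j}\frac1k+\int_M^1\frac{(1-u)^{n_j}}u\,du . \tag{7}$$

The last term is exponentially small in the depth. Estimating a Taylor polynomial of the logarithm without bias is a familiar device; see Chopin et al. (2024). The additional property that we need, proved in Section S3, is that **$\Lambda_j$ is convex on $\{\theta\le0\}$ for every vector of counts**. Hence

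$$\Phi_1(x)=\frac1J\sum_j\Lambda_j(-xw_j-B)$$

is convex on $\mathcal V$. It involves only the observed species, and its integrands are polynomials in $t$.

**Theorem 1.** *Under (1) and (2), every minimizer $\hat v$ of $\Phi_1$ over $\mathcal V$ satisfies*
$$\mathbb E\mathcal F(\hat v-v)\le C(r+e^{-cn}).$$
*If (4) also holds, then*
$$\mathbb E\|\hat v-v\|_p^2\le C\gamma^{-2}(r^2+e^{-cn}).$$

The exponential term involves the total depth. It is negligible for $n\ge C\log J$, even if most species receive no reads in most samples.

### 3.2 A continuous covariate

Let $L=1$ and $w_1\le\dots\le w_J$. Put $d_j=w_{j+1}-w_j$, $K_j=J^{-1}\sum_{k>j}w_k$ and $\tau_j=K_jd_j$, with $d_J=0$. Then $0\le K_j\le1$, and summation by parts gives

$$\frac1J\sum_jw_jf(w_j)=\sum_{j<J}K_j\{f(w_{j+1})-f(w_j)\}. \tag{8}$$

In particular $\sum_j\tau_j=J^{-1}\sum_jw_j^2$. Combining (8) with (3), in the manner of average derivative estimation (Powell et al., 1989), suggests the convex quadratic

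$$\Phi_2(x)=\frac12\sum_j\tau_j\hat V_j(x)-\frac1J\sum_jw_j\langle\hat P^j,x\rangle .$$

Its Hessian is the Laplacian of a weighted graph recording which species were read in the same sample.

**Theorem 2.** *Suppose the baselines are identically distributed, (4) holds, and $J\sum_jd_j^2\le D$. For every $n\ge2$, every minimizer $\hat v$ of $\Phi_2$ over $\mathcal V$ satisfies*
$$\mathbb E\|\hat v-v\|_p^2\le C\gamma^{-2}(r^2+J^{-2}),$$
*where $C$ also depends on $D$.*

The spacing condition holds for distinct, equally spaced covariates. For covariates drawn from a density bounded below on its supporting interval, $J\sum_jd_j^2$ is bounded in probability. Note also that $r^2\ge1/(nJ)$. Using $\Phi_2$ for $n\le J$ and $\Phi_1$ for $n>J$ therefore gives risk at most $C\gamma^{-2}r^2$ at every depth $n\ge2$.

## 4 Comparison with a known Dirichlet process

We now ask whether a correct model for the random effects could do better. In this section $L=T=1$, all depths equal $n$, and the baselines have a common law $G$.

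### 4.1 The minimax risk

For $\alpha\ge1$, let $\mathcal G(p,\alpha)$ contain all laws with mean $p$ such that

$$\operatorname{Var}\langle R,f\rangle\le\frac{\operatorname{Var}_p(f)}{\alpha+1}\qquad\text{for all bounded }f. \tag{9}$$

The Dirichlet process $\mathrm{DP}(\alpha p)$ attains equality. For integer $\alpha$, so does the empirical distribution of $\alpha+1$ draws from $p$, in which at most $\alpha+1$ species are present. Put

$$r_\alpha^2=\sum_i\min\Big\{p_i,\frac1J\Big(\frac1n+\frac1\alpha\Big)\Big\}.$$

**Theorem 3.** *Let $n\ge2$, $\alpha\ge1$ and $\max_ip_i\le1/2$. The following bounds hold with constants depending only on $B$.*

*(a) For every design, if $G=\mathrm{DP}(\alpha p)$ is known, then*
$$\inf_{\hat v}\sup_{v\in\mathcal V}\mathbb E\|\hat v-v\|_p^2\ge c\,r_\alpha^2 .$$

*(b) Let the covariate take $q\ge2$ equally spaced values from $-1$ to $1$, each in $J/q$ samples. Then*
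$$c\,(r_\alpha^2+\alpha^{-2}e^{-Cnq})\ \le\ \inf_{\hat v}\ \sup_{v\in\mathcal V,\ G\in\mathcal G(p,\alpha)}\mathbb E\|\hat v-v\|_p^2\ \le\ C\,(r_\alpha^2+e^{-cnq}).$$
*The upper bound is attained without knowledge of $p$ or $\alpha$.*

For $nq\ge C\log J$, the rate over the whole class equals the rate under a known Dirichlet process. Conversely, fix $\alpha$ and a finite number of species. If $nq\le c\log J$, the risk is at least a multiple of $J^{-1/2}$, whereas $r_\alpha^2$ has order $J^{-1}$. Thus $nq\asymp\log J$ is the threshold for the parametric rate. With two species, this is a statement about cluster-level covariates in the logistic random intercept model.

The product $nq$ appears because, given $v$, the law of $n$ reads determines $\mu$ and its first $n-1$ derivatives at each covariate value. These $nq$ quantities must fit a single analytic function, which constrains $v$ to exponential accuracy.

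### 4.2 Efficiency for small effects

Near the null hypothesis, not even a constant factor is lost. Let there be $I<\infty$ species, and put $\Sigma=\operatorname{diag}(p)-pp^\top$, $\Gamma=\operatorname{Cov}(R)$ and $H=\Sigma-\Gamma$. A superscript $+$ denotes the Moore–Penrose inverse.

**Proposition 2.** *In Theorem 2, fix $n$, $D$ and $G\in\mathcal G(p,\alpha)$. Let $J\to\infty$ with $v\to0$ and $J^{-1}\sum_jw_j^2\to\kappa>0$. After centering its coordinates to sum to zero, $\sqrt J(\hat v-v)$ converges to a centered normal law with covariance*
$$\kappa^{-1}H^+(\Gamma+H/n)H^+\ \preceq\ \frac{(\alpha+1)(\alpha+n)}{\kappa n\alpha^2}\,\Sigma^+ .$$
*Equality holds for $G=\mathrm{DP}(\alpha p)$. The right side is the inverse Fisher information at $v=0$ when that law is known.*

## 5 Threshold links

In Ren et al. (2020), covariates and random effects pass together through a link that vanishes below zero. With $2\le I<\infty$ species and one covariate, consider

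$$P_i=\frac{\sigma_ig(Q_i)}{\sum_k\sigma_kg(Q_k)},\qquad Q=vw+U+\epsilon . \tag{10}$$

Here $w$ has a law $F$ on $[-1,1]$, $U$ has law $G$, and $\epsilon$ is standard normal in $\mathbb R^I$. The three are independent, and the $\sigma_i>0$ are known. Each of $J$ independent samples reveals $w$ and $n$ reads. A sample with $Q\le0$ is recorded as empty.

Call $g$ a *threshold link* if it is continuous, nondecreasing, unbounded, zero exactly on $(-\infty,0]$, and $\sup_{u\ge1}g(u+1)/g(u)<\infty$. The links $u_+^2$ and $u_+$ used by Ren et al. (2020) are examples.

**Theorem 4.** *In (10), let $g$ be a threshold link, let $G$ have full support, and let every $v_i$ be nonzero. Fix any depth $n$, any $F$, any nonzero $x\in\mathbb R^I$ and any $\delta>0$. Then*
$$J\,\inf_{\hat t}\ \sup_{|t|\le\delta,\ |dG'/dG-1|\le\delta}\mathbb E_{v+tx,\,G'}(\hat t-t)^2\longrightarrow\infty\qquad(J\to\infty).$$

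The semiparametric information is thus zero in every direction, even at a nondegenerate Gaussian $G$. With a threshold link, root-$J$ estimation of $v$ requires restrictions on the random effects, such as a parametric factor model. The contrast with Theorem 2 recalls the special role of the logit link in binary panels (Chamberlain, 2010).

## 6 Discussion

Log-fold changes can be estimated at the optimal rate without modeling zeros, overdispersion or dependence among species. What is needed is a second read per sample and enough depth or variation in the covariate. Latent factors remain useful for ordination and prediction.

The results have limits. They concern contrasts between species and do not recover changes in total microbial load. The constants deteriorate with the bound $B$, and we have not determined the constant in the exponent $e^{-\Theta(nq)}$. The criterion that attains this exponent for all $n$ and $q$ need not be convex, unlike $\Phi_1$ and $\Phi_2$. When covariates change both presence and abundance, Theorem 1 estimates a combined effect and does not separate the two. We have not compared the estimators numerically with existing methods.

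## 7 Supplementary Materials

We write $\rho=e^{-2B}$, so that $\rho R^j\le P^j\le R^j/\rho$ coordinatewise. When one sample is under discussion, $m$ denotes its depth and $y_1,\dots,y_m$ its reads.

### S1 Proof of Proposition 1

Suppose $v$ and $v'$ are compatible with the same laws, and put $x=v-v'$. By (3), $\sum_k\mathbb E[P_iP_k](x_i-x_k)=0$ for every $i$. Multiplying by $x_i$ and summing gives
$$\sum_{i,k}\mathbb E[P_iP_k](x_i-x_k)^2=0.$$
So $x$ is constant along edges. Conversely, $R$ is almost surely supported in one component, and a constant added on that component cancels in the normalization. ∎

### S2 A general risk bound

We use three definitions.

- Nonrandom weights $c_j$, which may be vectors or matrices, are *admissible* if $\max_j|c_j|\le C/J$. They are also admissible if the baselines are identically distributed and $\sum_j|c_j|^2\le C/J$.

- A statistic $\zeta=(\zeta_i)$ of one sample is *$K$-regular* if
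$$\zeta_i=\frac1m\sum_{a\le m}\mathbb I(y_a=i)\,h_i(y_{-a}),$$
where $h_i$ is a symmetric function of the other reads, $|h_i|\le K$, and changing one argument changes $h_i$ by at most $K/m$. *Regular* means $C$-regular.

- A random array $(\xi_i)$ is *negligible* if $\mathbb E|\xi_i|\le Cp_i$ and $\mathbb E|\xi_i|^2\le C(p_i\lambda_i+p_i^2r^2)$ for every $i$.

Let $\mathcal X=\{x:\sum_ip_ix_i=0,\ |x_i|\le4B\}$, and fix $\varepsilon\in(0,1]$. The letter $Z$ denotes any nonnegative random variable, not depending on $x$, with $\mathbb EZ\le Cr^2/\varepsilon$. A negligible array satisfies

$$\sum_i|\xi_i||x_i|\le\varepsilon\|x\|_p^2+Z\qquad(x\in\mathcal X). \tag{11}$$

Indeed, $|\xi_i||x_i|-\varepsilon p_i|x_i|^2\le\min\{4B|\xi_i|,\ |\xi_i|^2/(4\varepsilon p_i)\}$. The expectations of these minima sum to at most $Cr^2/\varepsilon$.

**Lemma 1.** *If the $\zeta^j$ are regular and the $c_j$ are admissible, then $\sum_jc_j(\zeta^j-\mathbb E\zeta^j)$ is negligible. The same holds if the reads are drawn from $\rho R^j+(1-\rho)\delta_*$, where $*$ is a dummy species.*

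*Proof.* The first moment bound follows from $|\zeta_i^j|\le C\hat P^j_i$. We obtain the second in three steps.

1. Replacing $y_1$ by an independent copy $y_1'$ changes $\zeta_i$ by at most
$$\frac Cm\Big\{\mathbb I(y_1=i)+\mathbb I(y_1'=i)+\frac1m\sum_{a\ge2}\mathbb I(y_a=i)\Big\}.$$
The Efron–Stein inequality gives $\operatorname{Var}(\zeta_i\mid R)\le CR_i/n$.

2. Let $P$ be the law of a read given $R$. Then $\mathbb E[\zeta_i\mid R]=P_i\psi_i(P)$ with $|\psi_i|\le C$. Coupling the other reads shows that $\psi_i$ is $C$-Lipschitz in $\ell_1$. Let $P'$ be the value of $P$ when $R=p$. In both sampling schemes,
$$|P_i-P_i'|\le C(|R_i-p_i|+p_i\|R-p\|_1),\qquad P_i'\le Cp_i .$$
Comparing $P_i\psi_i(P)$ with the constant $P_i'\psi_i(P')$ gives
$$\operatorname{Var}\zeta_i\le C\{\mathbb ER_i/n+\mathbb E(R_i-p_i)^2+p_i^2\,\mathbb E\|R-p\|_1^2\}.$$

3. Let $S=\{i:\lambda_i\le p_i\}$. Use Cauchy–Schwarz on $S$, and $\|R-p\|_1\le2$ on its complement, to get
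$$\frac1J\sum_j\mathbb E\|R^j-p\|_1^2\le2\sum_{i\in S}\frac{s_i^2}{p_i}+8\sum_{i\notin S}p_i\le8Jr^2 .$$
The variance of the weighted sum is at most $T\sum_j|c_j|^2\operatorname{Var}\zeta_i^j$. Admissibility now gives the claim. ∎

Next we bound the curvature supplied by the data. For admissible $\tau_j\ge0$ and fixed vectors with $|z_j|\le1$, put
$$\mathcal F_\tau(x)=\sum_j\tau_j\,\mathbb E\operatorname{Var}_{R^j}(xz_j).$$

**Lemma 2.** *Simultaneously for all $x\in\mathcal X$,*
$$\sum_j\tau_j\hat V_j(xz_j)\ge\frac{\rho^2}2\mathcal F_\tau(x)-\varepsilon\|x\|_p^2-Z,\qquad \frac1J\sum_j\hat V_j(xz_j)\le C\|x\|_p^2+Z .$$

*Proof.* The second bound follows from $\hat V_j(xz_j)\le2\sum_i\hat P_i^j|x_i|^2$, Lemma 1 and (11). The first uses an offset symmetrization, as in Liang et al. (2015).

1. Since $P^j\ge\rho R^j$, each read can be generated as follows. With probability $\rho$ it is marked and drawn from $R^j$, and otherwise it is drawn from the residual law. Let $N_{i,j}$ be the marked counts and $N_j$ their total. Keeping only marked pairs gives
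$$\hat V_j(xz_j)\ge\sum_i\frac{N_jN_{i,j}}{n_j^2}\langle x_i,z_j\rangle^2-Y_j(x)^2,\qquad Y_j(x)=\sum_i\frac{N_{i,j}}{n_j}\langle x_i,z_j\rangle .$$
The right side has mean $(1-1/n_j)\rho^2\,\mathbb E\operatorname{Var}_{R^j}(xz_j)$. It remains to control the fluctuations of its two terms.

2. The statistic $(N_jN_{i,j}/n_j^2)_i$ is regular when unmarked reads are replaced by $*$. Apply Lemma 1 with weights $\tau_jz_jz_j^\top$, and then (11), using $|x_ix_i^\top|\le4B|x_i|$. The weighted sum of the first terms differs from its mean by at most $\varepsilon\|x\|_p^2/2+Z$.

3. Split the samples into $T$ groups, each containing at most one sample per individual. Fix a group, put $\varepsilon'=\varepsilon/(2T)$, and let $e_j$ be independent random signs. Since $|Y_j|\le4B$, symmetrization and contraction give
$$\mathbb E\sup_{x\in\mathcal X}\Big\{\sum_j\tau_j(Y_j^2-\mathbb EY_j^2)-\varepsilon'\|x\|_p^2\Big\}\le2\,\mathbb E\sup_{x\in\mathcal X}\Big\{8B\sum_je_j\tau_jY_j-\frac{\varepsilon'}2\|x\|_p^2\Big\}.$$
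Contraction is valid with the offset. Averaging $\sup_x\{A(x)+ef(x)\}$ over one sign gives $\frac12\sup_{x,x'}\{A(x)+A(x')+|f(x)-f(x')|\}$, which increases with the increments of $f$.

4. Because $\sum_ip_ix_i=0$, we can write $\sum_je_j\tau_jY_j(x)=\sum_i\langle\xi_i,x_i\rangle$, where
$$\xi_i=\sum_je_j\tau_jz_j(N_{i,j}/n_j-\rho p_i).$$
We have $\mathbb E(N_{i,j}/n_j-\rho p_i)^2\le\mathbb ER_i^j/n+\mathbb E(R_i^j-p_i)^2$, so $\xi$ is negligible. By (11), the expectation in step 3 is at most $Cr^2/\varepsilon$. Summing over groups completes the proof. ∎

**Lemma 3.** *Let $\Phi$ be a smooth criterion depending on finitely many $x_i$, and write $\nabla_i$ for the gradient in $x_i$. Suppose that:*

*(i) $\nabla\Phi(v)-\mathbb E\nabla\Phi(v)$ is negligible;*

*(ii) $|\mathbb E\nabla_i\Phi(v)|\le\delta_1p_i$ for all $i$, and $|\sum_i\nabla_i\Phi(v)|\le\delta_2$;*

*(iii) everywhere on $\mathcal V$, the second derivative in direction $x$ is at least $\sum_j(\tau_j-\delta_3/J)\hat V_j(xz_j)$, where $0\le\delta_3\le1$.*

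*If $\hat v$ minimizes $\Phi$ over $\mathcal V$ and $\Delta=\hat v-v$, then*
$$\mathbb E\mathcal F_\tau(\Delta)\le(\varepsilon+C\delta_3)\,\mathbb E\|\Delta\|_p^2+\frac C\varepsilon(r^2+\delta_1^2+\delta_2).$$

*Proof.* Put $x_i=\Delta_i-\sum_kp_k\Delta_k$, so that $x\in\mathcal X$. The forms $\hat V_j$, $\mathcal F_\tau$ and $\|\cdot\|_p^2$ take the same values at $x$ and $\Delta$. Taylor's formula and $\Phi(\hat v)\le\Phi(v)$ give
$$\frac12\sum_j(\tau_j-\delta_3/J)\hat V_j(xz_j)\le\sum_i|\nabla_i\Phi(v)||x_i|+2B\delta_2 .$$
By (11) and Cauchy–Schwarz, the right side is at most $2\varepsilon\|x\|_p^2+Z+\delta_1^2/(4\varepsilon)+2B\delta_2$. Apply Lemma 2 to the left side, take expectations and rescale $\varepsilon$. ∎

### S3 Proofs of Theorems 1 and 2

We first record the derivatives of (6) for one sample. Put $A_a=e^{\theta_{y_a}}$ and $M=\langle P,e^\theta\rangle$. Then

$$\nabla_i\Lambda(\theta)=\sum_a\mathbb I(y_a=i)\,A_a\int_0^1\prod_{l\ne a}(1-tA_l)\,dt. \tag{12}$$

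Taking expectations, and summing over $i$, give

$$\mathbb E[\nabla\Lambda(\theta)\mid P]=\{1-(1-M)^m\}\,\mathcal T_\theta P,\qquad \sum_i\nabla_i\Lambda(\theta)=1-\prod_a(1-A_a). \tag{13}$$

The second derivative in direction $f$ is

$$\sum_{a<a'}\omega_{aa'}(f_{y_a}-f_{y_{a'}})^2+\sum_af_{y_a}^2A_a\prod_{l\ne a}(1-A_l), \tag{14}$$

where $\omega_{aa'}=A_aA_{a'}\int_0^1t\prod_{l\ne a,a'}(1-tA_l)\,dt$.

To check (14), treat the $\log A_a$ as separate variables. The mixed derivatives are $-\omega_{aa'}$. Row $a$ of the Hessian sums to
$$A_a\int_0^1\frac d{dt}\Big\{t\prod_{l\ne a}(1-tA_l)\Big\}dt=A_a\prod_{l\ne a}(1-A_l).$$

If $\theta\le0$, every term of (14) is nonnegative, which proves convexity. If also $A_a\ge\rho$ for all $a$, then
$$\omega_{aa'}\ge\rho^2\int_0^1t(1-t)^{m-2}dt=\frac{\rho^2}{m(m-1)},$$
so (14) is at least $\rho^2\hat V(f)$.

Formulas (12)–(14) remain true for complex $\theta$. Suppose that

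$$|e^{\theta_i}|\le2,\qquad|1-te^{\theta_i}|\le1-\rho t\qquad(0\le t\le1,\ i\ge1). \tag{15}$$

We have $\int_0^1(1-\rho t)^{m-1}dt\le1/(\rho m)$ and $\int_0^1t(1-\rho t)^{m-2}dt\le1/\{\rho^2m(m-1)\}$. Thus, under (15), $\nabla\Lambda(\theta)$ is regular and $|\omega_{aa'}|\le C/\{m(m-1)\}$.

*Proof of Theorem 1.* For $x\in\mathcal V$, the entries of $e^{-xw_j-B}$ lie in $[\rho,1]$, so (15) holds. Lemma 1 gives condition (i) of Lemma 3. By (14), condition (iii) holds with $\tau_j=\rho^2/J$, $z_j=w_j$ and $\delta_3=0$.

At $x=v$, the tilted composition in (13) is $R^j$, and $0\le1-M\le1-\rho$. Condition (2) and $\sum_jw_j=0$ therefore give (ii) with $\delta_1=\delta_2=(1-\rho)^n$.

For the first claim, use $\|\Delta\|_p\le2B$ and take $\varepsilon^2=\min\{1,r^2+(1-\rho)^n\}$ in Lemma 3. For the second, use (4) and take $\varepsilon=\rho^2\gamma/2$. ∎

*Proof of Theorem 2.* The $i$th coordinate of $\frac12\nabla\hat V_j(v)$ is
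$$\frac1m\sum_a\mathbb I(y_a=i)\Big(v_i-\frac1{m-1}\sum_{l\ne a}v_{y_l}\Big).$$
This statistic is regular, and by (3) its mean is $\mu_i'(w_j)$. The statistic $\hat P^j$ is also regular, and $\sum_j\tau_j^2\le D/J$. Lemma 1 gives (i).

Since $|\mu_i''|\le Cp_i$ on $[-1,1]$, identity (8) gives
$$|\mathbb E\nabla_i\Phi_2(v)|=\Big|\sum_{j<J}K_j\{d_j\mu_i'(w_j)-\mu_i(w_{j+1})+\mu_i(w_j)\}\Big|\le CDp_i/J .$$
Also $\sum_i\nabla_i\Phi_2=0$. Condition (iii) holds with $z_j=1$ and $\delta_3=0$. Finally $\mathcal F_\tau=\mathcal F$, because $\sum_j\tau_j=J^{-1}\sum_jw_j^2$. Apply Lemma 3 with $\varepsilon=\gamma/2$. ∎

### S4 The upper bound in Theorem 3

Condition (9) gives $s_i^2\le p_i/\alpha$, so $r\le r_\alpha$. It also gives $\mathbb E\operatorname{Var}_R(f)\ge\frac12\operatorname{Var}_p(f)$. Since $J^{-1}\sum_jw_j^2\ge1/3$, condition (4) holds with $\gamma=1/6$. Theorem 1 therefore covers all $q$ below any constant depending on $B$.

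We may thus assume that $h=2/(q-1)$ is small in terms of $B$. Write $t_b=-1+bh$, for $0\le b<q$, and put $\nu=2\lfloor n/2\rfloor$ and $\eta=1/B$.

We need a linear relation among derivatives at the $t_b$ that all bounded analytic functions nearly satisfy. The construction adapts the contour method for the trapezoidal rule and its Hermite versions (Kress, 1972; Trefethen and Weideman, 2014).

**Lemma 4.** *There are real $c_{b,k}$, for $0\le k<\nu$, and $\phi_b\in[0,1]$ with $h\sum_b\phi_b\ge c$, such that*
$$|c_{b,0}|\le Ch,\qquad|c_{b,1}-h\phi_b|\le Ch^2,\qquad|c_{b,k}|\le(Ch)^k\quad(k\ge2).$$
*Moreover, for every $f$ analytic near $\Omega=\{|\operatorname{Re}z|\le2,\ |\operatorname{Im}z|\le\eta\}$,*
$$\Big|\sum_b\sum_{k<\nu}c_{b,k}\frac{f^{(k)}(t_b)}{k!}\Big|\le Ce^{-cnq}\sup_\Omega|f|. \tag{16}$$

*Proof.*

1. Put $\beta=\nu/(2h)$ and
$$\phi(z)=\sqrt{\beta/\pi}\int(1-2|u|)_+\,e^{-\beta(z-u)^2}du .$$
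For $z=x+\mathrm iy$, both $|\phi(z)|$ and $|\phi'(z)|$ are at most $2e^{\beta y^2}$. If $|x|\ge1$, then $|\phi(z)|\le e^{\beta y^2-\beta/4}$. Set $\phi_b=\phi(t_b)$. Since $\phi\ge c$ on $[-1/4,1/4]$, we have $h\sum_b\phi_b\ge c$.

2. Put $\chi(y)=\cosh(\pi y/h)$ and $W=\int_{-\eta}^\eta\chi^{-\nu}dy$. The inequalities $0.4\min(u^2,|u|)\le\log\cosh u\le u^2/2$ imply
$$W\ge ch/\sqrt\nu,\qquad\int_{\mathbb R}\chi^{-\nu/4}dy\le CW,\qquad e^{\beta y^2}\le\chi(y)^{\nu/2}\quad(|y|\le1). \tag{17}$$

3. Let $\Omega_b$ be the rectangle $|x-t_b|\le h/2$, $|y|\le\eta$. Define
$$\ell_b(f)=\frac1{\mathrm iW}\oint_{\partial\Omega_b}\frac{\phi(z)f(z)}{\sin^\nu\{\pi(z+1)/h\}}\,dz .$$
The only pole is $t_b$, of order $\nu$. Hence $\ell_b(f)=\sum_{k<\nu}c_{b,k}f^{(k)}(t_b)/k!$, with real coefficients $c_{b,k}=\ell_b((z-t_b)^k)$.

   On the vertical sides the denominator equals $\chi(y)^\nu$, since $\nu$ is even. On the horizontal sides its modulus is at least $\sinh^\nu(\pi\eta/h)\ge e^{2\nu\eta/h}$. There, the factor multiplying $f$, including $1/W$, is at most
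$$C(\sqrt\nu/h)\,e^{-3\nu\eta/(2h)}\le Ce^{-\nu\eta/h}.$$

4. In $\sum_b\ell_b(f)$ the interior vertical sides cancel. By step 1 and (17), the two outer sides contribute at most $Ce^{-\beta/4}\sup|f|$. The horizontal sides contribute at most $Ce^{-\nu\eta/h}\sup|f|$. Since $\nu/h\ge nq/8$, this proves (16).

5. It remains to bound the coefficients. Because $e^{-\nu\eta/h}\le(h/\eta)^\nu$ and $k<\nu$, the horizontal sides contribute at most
$$Ch(h/\eta)^\nu(2\eta)^k\le Ch^2(2h)^k$$
to $c_{b,k}$. The vertical sides contribute
$$\frac1W\int_{-\eta}^\eta\Big[\phi(z)(z-t_b)^k\Big]_{z=t_b-h/2+\mathrm iy}^{z=t_b+h/2+\mathrm iy}\ \chi(y)^{-\nu}dy .$$
On these sides $|z-t_b|\le Ch\chi(y)^{1/4}$. For $1\le k\le\nu$ it follows that
$$|z-t_b|^ke^{\beta y^2}\chi^{-\nu}\le(Ch)^k\chi^{-\nu/4}.$$
With (17), this gives the bound for $k\ge2$. For $k=0$, the bracket has modulus at most $2he^{\beta y^2}$. For $k=1$, write $\phi(z)=\phi_b+O(|z-t_b|e^{\beta y^2})$. The first term contributes exactly $h\phi_b$, and the second at most $Ch^2$. ∎

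We now construct the estimator. Expand
$$\Lambda_j(zx)=\sum_{k\ge0}\Lambda_{j,k}(x)z^k.$$
For $1\le k\le n$, formula (7) shows that $k!\,\Lambda_{j,k}(x)$ is an unbiased estimate of the $k$th cumulant of $x$ under $P^j$. It is the $k$-statistic of Fisher (1930). With $w_j=t_{b(j)}$, let $\hat v$ minimize over $\mathcal V$ the polynomial

$$\Phi_3(x)=\frac qJ\sum_j\sum_{k<\nu}c_{b(j),k}\,\Lambda_{j,k+1}(x).$$

We verify the three conditions of Lemma 3.

1. If $x\in\mathcal V$ and $|z|\le1/(5B)$, then $|e^{zx_i}-1|\le1/4$. So (15) holds for $\theta=zx$. The gradient $\nabla\Lambda_{j,k+1}(v)$ is the coefficient of $z^k$ in $(\nabla\Lambda_j)(zv)$. By Cauchy's formula it is $C^{k+1}$-regular. For small $h$, Lemma 4 gives $\sum_k|c_{b,k}|C^{k+1}\le Ch$. Since $qh\le4$, Lemma 1 yields (i).

2. Take $\theta=zv$ in (13). Both $(1-M)^n$ and $\prod_a(1-A_a)$ are $O(z^n)$. Hence, for $k<\nu$,
$$\mathbb E\nabla_i\Lambda_{j,k+1}(v)=\frac{\mu_i^{(k)}(w_j)}{k!},\qquad\sum_i\nabla_i\Lambda_{j,k+1}(v)=\mathbb I(k=0).$$
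On $\Omega$ we have $\operatorname{Re}\langle R,e^{zv}\rangle\ge e^{-2B}\cos1$. So $\mu_i$ is analytic near $\Omega$, with $|\mu_i|\le Cp_i$ there. Applying (16) to $\mu_i$ and to the constant $1$ gives (ii) with $\delta_1,\delta_2\le Ce^{-cnq}$.

3. The second derivative of $x\mapsto\Lambda_j(zx)$ in direction $f$ is $z^2$ times (14). The part coming from the second sum in (14) is $O(z^{n+1})$. Comparing coefficients, the second derivative of $\Lambda_{j,1}$ is zero, and that of $\Lambda_{j,2}$ is $\hat V_j(f)$. For $2\le k<\nu$, Cauchy's formula and the bound on $\omega_{aa'}$ show that the second derivative of $\Lambda_{j,k+1}$ has modulus at most $C^k\hat V_j(f)$.

   Lemma 4 now gives (iii) with $z_j=1$, $\tau_j=qh\phi_{b(j)}/J$ and $\delta_3=Ch$.

Finally, $\sum_j\tau_j=h\sum_b\phi_b\ge c$, so $\mathcal F_\tau(x)\ge c\|x\|_p^2$. In Lemma 3, take $\varepsilon$ to be a small constant. For small $h$ the first term on the right can be absorbed on the left, leaving
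$$\mathbb E\|\hat v-v\|_p^2\le C(r_\alpha^2+e^{-cnq}).\qquad∎$$

### S5 The lower bounds in Theorem 3

Since $\max_ip_i\le1/2$, there is a set $S$ of species whose mass $p_S=\sum_{i\in S}p_i$ lies in $[1/4,3/4]$.

*Proof of (a).* Put $\lambda=(1/n+1/\alpha)/J$. After exchanging $S$ and its complement if necessary, there is a finite $S'\subset S$ with $\sum_{i\in S'}\min(p_i,\lambda)\ge r_\alpha^2/4$. Let $v_i=\pm\delta_i$ on $S'$ and $v_i=0$ elsewhere, where $\delta_i^2=c_0\min(1,\lambda/p_i)$ and $c_0\le1$.

1. Given an estimator $\hat v$, subtract its $p$-weighted mean over $S^c$ and call the result $\tilde v$. The identity $\|x\|_p^2=\frac12\sum_{i,k}p_ip_k(x_i-x_k)^2$ and Jensen's inequality give
$$\|\hat v-v\|_p^2\ge\frac14\sum_{i\in S'}p_i(\tilde v_i-v_i)^2 .$$

2. Change the sign of one $v_i$. We bound the Kullback–Leibler divergence in two ways. If the baselines are revealed, each read contributes at most $CR_i^j\delta_i^2$, so the divergence is at most $CnJp_i\delta_i^2$.

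   Alternatively, represent each baseline by normalizing independent gamma variables with shapes $\alpha p_k$. Reveal these variables after multiplication by $e^{v_kw_j}$. Only the scale of the $i$th changes, so the divergence is at most $C\alpha Jp_i\delta_i^2$.

3. The smaller bound is at most $Cc_0$. For small $c_0$, neighboring models are therefore within total variation distance $1/2$. Assouad's argument (Tsybakov, 2009, Section 2.7) shows that the average of $\mathbb E(\tilde v_i-v_i)^2$ over all signs is at least $c\delta_i^2$. Summing with weights $p_i$ proves (a). ∎

*Proof of the lower bound in (b).* In view of (a), it suffices to find two models with the same law of the data whose coefficients are at distance at least $\alpha^{-1}e^{-Cnq}$.

1. Let the baseline put mass $X$ on $S$ and $1-X$ on $S^c$, proportionally to $p$ within each set. Let $v_i=t\,\mathbb I(i\in S)$ and $z=X/(1-X)$. At covariate value $w$, the mass of $S^c$ is $e^{-tw}/(z+e^{-tw})$. Its first $n$ moments determine the law of the reads.

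   Let $G_0$ put mass $1-1/\alpha$ at $X=p_S$, and have density $4/\alpha$ on $\mathcal K=[p_S-1/8,\,p_S+1/8]$.

2. The points $u_a=-1+a/(q-1)$, for $0\le a\le2q-2$, include zero and all the design points. Put $\zeta_a=e^{-u_a/2}$ and $f_{a,k}=\{\zeta_a/(z+\zeta_a)\}^k$, for $1\le k\le n$. We claim that any $f=b_0+\sum_{a,k}b_{a,k}f_{a,k}$ satisfies
$$|b_{a,k}|\le C^{nq}\int_{\mathcal K}|f|\,dX. \tag{18}$$

   Normalize the integral to one. The function $f\prod_a(z+\zeta_a)^n$ is a polynomial in $z$ of degree at most $2nq$. Its $L^1$ norm is at most $C^{nq}$ on a subinterval of $[1/7,7]$ of length at least $1/4$. Expansion in Legendre polynomials bounds it by $C^{nq}$ on the disc $|z|\le2$.

   We have $|\zeta_a-\zeta_{a'}|\ge|a-a'|/(4q)$. On the circle $|z+\zeta_a|=1/(8q)$, therefore,
$$\prod_{a'}|z+\zeta_{a'}|\ge(8q)^{-(2q-1)}\,a!\,(2q-2-a)!\ge c^q .$$
   So $|f|\le C^{nq}$ on this circle. Cauchy's formula for the principal part at $-\zeta_a$ gives (18).

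3. The first model has law $G_0$ and $t=1/2+\delta$. Let $e_{a,k}$ be its $k$th moment at $u_a$, minus $\int f_{a,k}\,dG_0$. Then $|e_{a,k}|\le n\delta$, and $e_{a,k}=0$ when $u_a=0$.

   By (18), the linear functional sending $1$ to $0$ and $f_{a,k}$ to $e_{a,k}$ has norm at most $C^{nq}\delta$ on this subspace of $L^1(\mathcal K)$. By the Hahn–Banach theorem it is represented by a function $\psi$ on $\mathcal K$ with $|\psi|\le C^{nq}\delta$. Take $\delta=\alpha^{-1}e^{-Cnq}$, with $C$ large enough that $|\psi|\le4/\alpha$ and $\delta\le1/2$.

4. The second model has law $G_0+\psi\,dX$ and $t=1/2$. This is a probability law, and its first $n$ moments agree with those of the first model at every $u_a$. The data thus have the same law under both models.

   Both laws of $X$ have mean $p_S$. Their variances are at most $1/(64\alpha)\le p_S(1-p_S)/(\alpha+1)$, which implies (9). The two coefficient vectors are at squared distance $p_S(1-p_S)\delta^2$. Every estimator has risk at least a quarter of this under one of the models. ∎

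### S6 Proof of Proposition 2

Write $\Phi_2(x)=\frac12x^\top\hat Hx-\hat b^\top x$. We have $\hat H-\mathbb E\hat H=O_P(J^{-1/2})$ and $\mathbb E\hat H\to\kappa H$. By (9), $H\succeq\alpha\Sigma/(\alpha+1)$, so the kernel of $H$ consists of the constant vectors.

The bias bound in Section S3 and $v\to0$ give
$$\hat b-\hat Hv=\hat b-\mathbb E\hat b+o_P(J^{-1/2}).$$
By Lindeberg's theorem, $\sqrt J(\hat b-\mathbb E\hat b)$ converges to $N(0,\kappa(\Gamma+H/n))$. With probability tending to one, $\hat H$ has rank $I-1$ and $\hat H^+\hat b\in\mathcal V$. On this event $\hat v$ equals $\hat H^+\hat b$ up to a constant. This gives the limit law.

Condition (9) also gives $\Gamma\preceq H/\alpha$. Hence
$$H^+(\Gamma+H/n)H^+\preceq\Big(\frac1\alpha+\frac1n\Big)H^+\preceq\frac{(\alpha+1)(\alpha+n)}{n\alpha^2}\Sigma^+,$$
with equalities for the Dirichlet law.

When that law is known, the score for $v_i$ from sample $j$, at $v=0$, is
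$$w_j\{n_{i,j}-n\,\mathbb E[R_i^j\mid\text{reads}]\}=\frac{\alpha w_j}{\alpha+n}(n_{i,j}-np_i).$$
The counts have covariance $n(\alpha+n)\Sigma/(\alpha+1)$. The average information therefore converges to $\kappa n\alpha^2\Sigma/\{(\alpha+1)(\alpha+n)\}$. ∎

### S7 Proof of Theorem 4

In this section constants may depend on all the fixed ingredients of (10). Let $y$ range over the count vectors and the empty outcome. Let $\pi_y(u)$ be the probability of $y$ given $Q=u$, and put $k_y(u)=\mathbb E\pi_y(u+\epsilon)$. Each $k_y$ is positive and has bounded derivatives. The outcome probabilities $\int k_y(vw+u)\,dG(u)$ are thus bounded below on $[-1,1]$.

For bounded $a$ with $\int a\,dG=0$, define
$$\dot f(y,w)=\int w\langle x,\nabla k_y(vw+u)\rangle\,dG(u),\qquad(\mathcal Aa)(y,w)=\int k_y(vw+u)\,a(u)\,dG(u).$$
We show that $\dot f$ lies in the closure of the range of $\mathcal A$, in $L^2$ of counting measure times $F$. Let $h$ be orthogonal to that range. Since $\sum_y\dot f(y,w)=0$, it suffices to prove that $h(y,w)$ does not depend on $y$.

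1. The continuous function $u\mapsto\sum_y\int h(y,w)k_y(vw+u)\,dF(w)$ is constant $G$-almost everywhere, hence everywhere. Subtracting a constant from $h$, assume it is zero. Gaussian convolution is injective on bounded functions, so
$$\sum_y\int h(y,w)\,\pi_y(u+vw)\,dF(w)=0 \tag{19}$$
for almost every $u$. By continuity, (19) holds whenever $u_I>|v_I|$.

2. In that region the summed integrand is a polynomial $\sum_{|\beta|\le n}c_\beta(w)P_1^{\beta_1}\cdots P_{I-1}^{\beta_{I-1}}$. Taking $u_1,\dots,u_{I-1}$ very negative gives $\int c_0\,dF=0$.

   Suppose that some $c_\beta$ with $\beta\ne0$ is nonzero in $L^2(F)$. Among such indices, let $d$ be the least total degree, and let $\beta^*$ be lexicographically largest of degree $d$. Let $l$ be the position of its last positive entry.

3. For large $u$, the monotone functions $s\mapsto g(u+s)/g(u)$ are bounded above and away from zero on $|s|\le\max_i|v_i|$. By Helly's theorem they converge pointwise along a sequence $u\to\infty$. All limits below use this sequence and dominated convergence.

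   Multiply (19) by $g(u_I)^d$ and let $u_I\to\infty$. Only terms of degree $d$ remain. For $i=1,\dots,l-1$ in turn, divide by $g(u_i)^{\beta_i^*}$ and let $u_i\to\infty$. Then take $u_i$ very negative for $l<i<I$. Only the term $\beta^*$ survives, so
$$\int c_{\beta^*}(w)\,\varrho(w)\,g(u_l+v_lw)^{\beta_l^*}\,dF(w)=0\qquad(u_l\in\mathbb R),$$
where $\varrho$ is bounded and strictly positive.

4. The function $g^{\beta_l^*}$ vanishes on a half-line and grows at most exponentially. Its Laplace transform is finite and positive for large $s$. Taking Laplace transforms in step 3 gives
$$\int c_{\beta^*}(w)\varrho(w)e^{sv_lw}\,dF(w)=0$$
for all large $s$. Since $v_l\ne0$, uniqueness of the transform forces $c_{\beta^*}=0$, a contradiction.

5. The multinomial probabilities are linearly independent, so $h(y,w)=c_0(w)$ for every nonempty $y$. In (19), take $u_2,\dots,u_I$ very negative. For almost every $u_1$ we obtain
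$$\int\{h(\emptyset,w)-c_0(w)\}\,\mathbb I(u_1+v_1w\le0)\,dF(w)=0 .$$
Since $v_1\ne0$, this gives $h(\emptyset,w)=c_0(w)$ almost everywhere, as required.

Now fix $\varepsilon>0$ and choose $a$ with $\|\dot f-\mathcal Aa\|\le\varepsilon$. Under $(v+tx,(1-ta)G)$, the outcome probabilities change by $t(\dot f-\mathcal Aa)+O(t^2)$, uniformly in $w$. The chi-squared divergence for one sample is therefore at most $C\varepsilon^2t^2+O(t^4)$, with $C$ independent of $a$.

Take $t=1/(\varepsilon\sqrt J)$. For large $J$, this model lies in the stated neighborhood, and the Kullback–Leibler divergence for $J$ samples is at most $C+1$. The two-point bound (Tsybakov, 2009, Theorem 2.2) gives minimax risk at least $ct^2=c/(\varepsilon^2J)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
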